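\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\CP{\mathbb CP}
\def\tr{{\rm tr}\,}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Polyhedral K\"ahler metrics on $\CP^2$ without\\
the Kobayashi--Hitchin correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Panov's theorem on polyhedral K\"ahler
metrics on $\CP^2$ singular along line arrangements. De Borbon and Panov
obtained the inequality of this theorem by linear algebra, together with an
explicit flat connection in the case of equality. We show that this
connection is unitary, and so construct the metric. The key point is a
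rigidity statement proved by counting lines. No parabolic bundles and no
nonlinear partial differential equations are used.
\end{abstract}

\tableofcontents

\section{Introduction and results}

We begin with the terminology of [P]. A length metric on a piecewise linear
manifold is {\it polyhedral} if in some triangulation all simplices are
Euclidean. Near an interior point of a face of codimension $2$ such a metric
is the product of a flat space and a $2$-cone, whose angle is the
{\it conical angle} of the face. The metric is {\it polyhedral K\"ahler}
($PK$) if its holonomy is unitary and the faces with conical angle
$4\pi,6\pi,\dots$ have complex directions. Our angles never exceed $2\pi$,
so the second requirement will be empty.

Let $L_1,\dots,L_n$ be distinct lines in $\CP^2$. A {\it vertex} is a point
lying on at least two of them. It is {\it double} if it lies on exactly two,
and {\it multiple} otherwise. We write $j\in x$ if $L_j$ passes through $x$.
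For any family $X_1,\dots,X_n$ of numbers, vectors or matrices we put
$$X_x=\sum_{j\in x}X_j .$$
Let $t_j$ be the number of vertices on $L_j$, and let $B_{jj}+1$ be the
number of multiple points on $L_j$. Given real numbers $\beta_j$, we call
$a_j=1-\beta_j$ the {\it weight} of $L_j$, and for a multiple point $x$ we
define $\alpha_x$ by $1-\alpha_x=a_x/2$.

The purpose of this article is to prove the following result,
Theorem 1.12 of [P].

\begin{theorem}[Panov]\label{main}
Suppose that
\begin{equation}\label{stable}
\sum_j a_j=3,\qquad 0<a_j<1,\qquad
a_x<2\ \mbox{ at every multiple point } x .
\end{equation}
Then
\begin{equation}\label{ineq}
\sum_{x\ {\rm multiple}}(\alpha_x-1)^2
-\frac12\sum_j B_{jj}(1-\beta_j)^2-\frac32\le 0 .
\end{equation}
In the case of equality $\CP^2$ carries a $PK$ metric whose singular locus is
$\bigcup_j L_j$ and whose conical angle at $L_j$ is $2\pi\beta_j$.
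\end{theorem}

{\bf Known proofs.}
In [P] one blows up the multiple points, puts a parabolic structure on the
pull-back of the tangent bundle, proves that it is stable, and computes its
Chern characters. The inequality is then the parabolic Bogomolov--Gieseker
inequality, and the metric comes from Mochizuki's Kobayashi--Hitchin
correspondence [M1], [M2]. De Borbon and Panov extended this proof to $\CP^d$
in [BP2], [BP3].

The work closest to ours is [BP4], where the same authors prove (\ref{ineq})
by linear algebra and show that equality produces a flat {\it Dunkl
connection} in the sense of Couwenberg, Heckman and Looijenga [CHL]. To get a
metric from it one needs a parallel Hermitian form. This does not follow from
flatness alone: a generic Dunkl connection on $\C^2$ has no such form [BP1].
As far as we know, all previous proofs of the existence of the metric for an
arbitrary arrangement rely on the Kobayashi--Hitchin correspondence.

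\subsection{Unitarity of the Dunkl connection}

Let $V=\C^3$, let $H_j=\ker\ell_j\subset V$ be the plane over $L_j$, and put
$V^\circ=V\setminus\bigcup_j H_j$. Under conditions (\ref{stable}) there is a
Hermitian product on $V$ such that the orthogonal projections $P_j$ onto the
lines $H_j^\perp$ satisfy $\sum_j a_jP_j=I$ (Lemma \ref{balanced}). Put
$$A_j=a_jP_j,\qquad \Omega=\sum_j A_j\frac{d\ell_j}{\ell_j},\qquad
\nabla^s=d-s\Omega\quad(s\in\R).$$
The $\nabla^s$ are connections on $TV^\circ$. Denote by $E$ the vector field
$E(z)=z$. The Kobayashi--Hitchin correspondence is replaced by the next
theorem.

\begin{theorem}\label{unitary}
Suppose that (\ref{stable}) holds and (\ref{ineq}) is an equality. Then for
$0\le s<1$ the connection $\nabla^s$ preserves a positive definite Hermitian
form, and $\nabla^1$ preserves a non-negative Hermitian form whose kernel is
spanned by $E$.
\end{theorem}

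\subsection{A description of the proof}

In Section 2 we prove the inequality. This part is due to [BP4], and we
include it for completeness. The new step is in Section 3, where a sum of
squares and a count of lines show that the matrices $A_j$ are infinitesimally
rigid. Section 4 collects the properties of $\nabla^s$. In Section 5 we
construct a parallel Hermitian form as a power series in $s$; the
obstructions vanish by rigidity. The form cannot degenerate before $s=1$,
because the holonomy is irreducible. In Section 6 we write down Euler fields,
which show that the resulting metric on $\CP^2$ is locally conical.

Several ideas are borrowed. Following the sign of a Hermitian form along the
family $\nabla^s$ comes from [CHL, Theorem 3.1], where the existence of the
forms is a hypothesis. That rigidity yields invariant Hermitian forms is
familiar from hypergeometric equations [BH]. Balancing was applied to the
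rigidity of point configurations in [DGOS]. The Euler field is a central tool
of [P].

We use no result of these papers. Apart from textbook material we quote only
two general theorems on triangulations, stated in Section 6.3.

\section{The inequality}

Throughout we assume (\ref{stable}). It implies that for every proper
subspace $U\ne0$ of $V^*$
\begin{equation}\label{subspace}
\sum_{\ell_j\in U}a_j<\dim U .
\end{equation}
In particular, {\it an endomorphism of $V$ preserving all the $H_j$ is
scalar}. Indeed, the $\ell_j$ are eigenvectors of its transpose, and if all
eigenspaces were proper, (\ref{subspace}) would give $\sum a_j<3$.

The following lemma is a case of the theorems of Kempf--Ness [KN] and
Barthe [Ba].

\begin{lemma}\label{balanced}
There is a Hermitian product on $V$ for which $\sum_j a_jP_j=I$.
\end{lemma}

{\bf Proof.} Fix an auxiliary Hermitian norm on $V^*$ and scale the $\ell_j$
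to length $1$. By (\ref{subspace}) and compactness there are
$c,\delta\in(0,1)$ such that, for every subspace $U$ of dimension $1$ or $2$,
the $\ell_j$ at distance less than $c$ from $U$ have total weight at most
$\dim U-\delta$.

Consider $F(q)=\sum a_j\log q(\ell_j,\ell_j)$ on positive Hermitian forms $q$
on $V^*$ of determinant $1$. Let $e^{\tau_1}\ge e^{\tau_2}\ge e^{\tau_3}$ be
the eigenvalues of $q$ and $\xi_1,\xi_2,\xi_3$ its orthonormal eigenvectors.
Then $q(\ell_j,\ell_j)$ is always at least $e^{\tau_3}$. It is at least
$c^2e^{\tau_2}$ unless $\ell_j$ is $c$-close to $\C\xi_3$, and at least
$c^2e^{\tau_1}$ unless $\ell_j$ is $c$-close to $\C\xi_2+\C\xi_3$. Hence
\begin{align*}
F(q)&\ge 6\log c+3\tau_1-(2-\delta)(\tau_1-\tau_2)-(1-\delta)(\tau_2-\tau_3)\\
&=6\log c+\delta(\tau_1-\tau_3).
\end{align*}
So $F$ attains a minimum. For the product on $V$ dual to a minimizer, the
vanishing of $dF$ means that $\sum a_j\tr(XP_j)=0$ for all traceless
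Hermitian $X$. Thus $\sum a_jP_j$ is scalar, and its trace is $3$. \qed

{\bf Notation.} We fix this product, write $X^*$ for the adjoint of $X$, and
put $\|X\|^2=\tr X^*X$. Choose unit vectors $\nu_j\perp H_j$ and normalize
$\ell_j=\langle\,\cdot\,,\nu_j\rangle$. For a vertex $x$ let $\hat x\in V$ be
a unit vector over $x$ and $\Pi_x$ the orthogonal projection onto
$\hat x^\perp$.

Any two lines meet in exactly one vertex. So for any elements $X_j$ of a
Hermitian space
\begin{equation}\label{line}
\sum_{x\in L_j}X_x=\sum_kX_k+(t_j-1)X_j ,
\end{equation}
where $x$ runs over vertices. Taking the product with $X_j$ and summing over
$j$, we get
\begin{equation}\label{squares}
\sum_x\|X_x\|^2=\Big\|\sum_jX_j\Big\|^2+\sum_j(t_j-1)\|X_j\|^2 .
\end{equation}
Expanding the terms of the double points $L_j\cap L_k$ gives
\begin{equation}\label{squares2}
\sum_{\rm multiple}\|X_x\|^2+2\sum_{\rm double}{\rm Re}\,\langle X_j,X_k\rangle
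=\Big\|\sum_jX_j\Big\|^2+\sum_jB_{jj}\|X_j\|^2 .
\end{equation}

The left side of (\ref{ineq}) is the value at $a=(a_j)$ of the quadratic form
$$Q(b)=\frac14\sum_{\rm multiple}b_x^2-\frac12\sum_jB_{jj}b_j^2
-\frac16\Big(\sum_jb_j\Big)^2 .$$

\begin{proposition}\label{frame}
We have $Q(a)\le0$. If $Q(a)=0$, then $A_x=\frac{a_x}2\Pi_x$ at every
multiple point, and $\nu_j\perp\nu_k$ at every double point $L_j\cap L_k$.
\end{proposition}

{\bf Proof.} Since $A_x=\Pi_xA_x\Pi_x$ has trace $a_x$, we have
$\|A_x\|^2=\frac12a_x^2+\|A_x-\frac{a_x}2\Pi_x\|^2$. Now (\ref{squares2})
with $X_j=A_j$ reads
$$-2Q(a)=\sum_{\rm multiple}\Big\|A_x-\frac{a_x}2\Pi_x\Big\|^2
+2\sum_{\rm double}a_ja_k|\langle\nu_j,\nu_k\rangle|^2 .$$
Both claims follow. \qed

This proves (\ref{ineq}). {\it From now on we assume that $Q(a)=0$.} As
observed in [P], the point $a$ is then a local maximum of $Q$. We use this in
the following form.

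\begin{corollary}\label{many}
For every set $S$ of $N$ indices, $\sum_{j\in S}(t_j-1)\ge N^2/3$.
\end{corollary}

{\bf Proof.} Let $b$ be the indicator vector of $S$. For small
$\varepsilon>0$ the vectors $a\pm\varepsilon b$, rescaled to have sum $3$,
satisfy (\ref{stable}). Hence
$2\varepsilon^2Q(b)=Q(a+\varepsilon b)+Q(a-\varepsilon b)\le0$.
By (\ref{squares2}) with $X_j=b_j$,
$$4Q(b)=\frac{N^2}3-\sum_{j\in S}B_{jj}-2\sum_{\rm double}b_jb_k
\ge\frac{N^2}3-\sum_{j\in S}(t_j-1),$$
because $L_j$ contains $t_j-1-B_{jj}$ double points. \qed

\section{Rigidity}

In this section we show that the matrices $A_j$ admit no nontrivial Hermitian
first order deformations. We start with the count of lines.

\begin{lemma}\label{count}
Let $v_j\in H_j$ be vectors such that for every vertex $x$ the endomorphism
$\sum_{j\in x}v_j\otimes\ell_j$ takes values in $\C\hat x$. Then all $v_j$
are zero.
\end{lemma}

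{\bf Proof.} Fix a vertex $x$, and identify the plane $V/\C\hat x$ with its
dual by an area form. For $j\in x$ the class of $v_j$ becomes $c_j\ell_j$,
and $c_j=0$ exactly when $v_j\in\C\hat x$. The hypothesis says that
$\sum_{j\in x}c_j\,\ell_j\otimes\ell_j=0$. The squares of at most three
pairwise non-proportional linear forms are linearly independent. So if one of
the $c_j$ is non-zero, then at least four are.

Let $S=\{j: v_j\ne0\}$ and $N=|S|$. For $j\in S$ there is at most one vertex
$x$ with $v_j\in\C\hat x$. Through each of the other vertices on $L_j$ pass
at least three more lines with indices in $S$. Hence $3(t_j-1)\le N-1$, and
Corollary \ref{many} gives $N^2\le N(N-1)$. So $N=0$. \qed

\begin{proposition}\label{rigid}
Let $C_1,\dots,C_n$ be Hermitian endomorphisms of $V$ such that

a) $C_j=P_jC_j+C_jP_j$ for all $j$;

b) $[C_x,A_j]+[A_x,C_j]=0$ for all vertices $x$ and all $j\in x$;

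c) $\sum_jC_j=0$ and $\sum_j[P_j,C_j]=0$.

\noindent Then all $C_j$ are zero.
\end{proposition}

{\bf Proof.} Put $D_j=P_jC_j$. By a) we have $C_j=D_j+D_j^*$ and $D_jP_j=0$,
so $D_j^*=v_j\otimes\ell_j$ with $v_j\in H_j$. Since $[P_j,C_j]=D_j-D_j^*$,
condition c) gives $\sum_jD_j=0$. We will show that $D_x\Pi_x=0$ for every
vertex $x$. Then $D_x^*$ takes values in $\C\hat x$, and Lemma \ref{count}
finishes the proof.

For $j\in x$ complete $\nu_j,\hat x$ to an orthonormal basis
$\nu_j,y_{xj},\hat x$. By Proposition \ref{frame} these are eigenvectors of
$A_x$, with eigenvalues $\lambda_{xj},\mu_{xj},0$. Here
$\lambda_{xj}=\mu_{xj}=a_x/2$ at a multiple point, while $\lambda_{xj}=a_j$
and $\mu_{xj}=a_k$ at a double point $L_j\cap L_k$.

Apply b) to $\hat x$. Since $A_j\hat x=0$ and
$C_j\hat x=D_j\hat x\in\C\nu_j$ for all $j\in x$, we get
$\lambda_{xj}D_j\hat x=a_jP_jD_x\hat x$. Therefore
\begin{equation}\label{atx}
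|D_x\hat x|^2=\sum_{j\in x}\langle D_j\hat x,P_jD_x\hat x\rangle
=\sum_{j\in x}\frac{\lambda_{xj}}{a_j}|D_j\hat x|^2 .
\end{equation}

Next, (\ref{line}) gives $\sum_{x\in L_j}A_x=I+(t_j-1)A_j$. Evaluating this
identity on $\nu_j$, and also taking its trace against $D_j^*D_j$, we obtain
$$\sum_{x\in L_j}\lambda_{xj}=1+(t_j-1)a_j,\qquad
\sum_{x\in L_j}\mu_{xj}|D_jy_{xj}|^2=\|D_j\|^2 .$$
As $|D_j\hat x|^2=\|D_j\|^2-|D_jy_{xj}|^2$, it follows that
\begin{equation}\label{onj}
\sum_{x\in L_j}\frac{\lambda_{xj}}{a_j}|D_j\hat x|^2=(t_j-1)\|D_j\|^2
+\sum_{x\in L_j}\frac{\mu_{xj}-\lambda_{xj}}{a_j}|D_jy_{xj}|^2 .
\end{equation}

Finally, since $\sum_jD_j=0$, identity (\ref{squares}) gives
$$\sum_x\big(\|D_x\Pi_x\|^2+|D_x\hat x|^2\big)=\sum_j(t_j-1)\|D_j\|^2 .$$
Substituting (\ref{atx}) and (\ref{onj}), we arrive at
$$\sum_x\Big(\|D_x\Pi_x\|^2
+\sum_{j\in x}\frac{\mu_{xj}-\lambda_{xj}}{a_j}|D_jy_{xj}|^2\Big)=0 .$$
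The term of a multiple point is $\|D_x\Pi_x\|^2$. At a double point
$L_j\cap L_k$ the images of $D_j$ and $D_k$ are orthogonal, so
$\|D_x\Pi_x\|^2=|D_jy_{xj}|^2+|D_ky_{xk}|^2$, and the term equals
$$\frac{a_k}{a_j}|D_jy_{xj}|^2+\frac{a_j}{a_k}|D_ky_{xk}|^2 .$$
All terms are non-negative, hence zero. Thus $D_x\Pi_x=0$ for all $x$. \qed

\section{The flat connections}

In this section we describe $\nabla^s$ near the planes $H_j$ and find the
invariant subspaces of its holonomy.

\subsection{Flatness and the local model}

For $p\in V\setminus0$ let $A_p$ and $\Omega_p$ be the sums of the $A_j$ and
of the $A_j\,d\ell_j/\ell_j$ over the planes containing $p$. By
(\ref{stable}) and Proposition \ref{frame}, the Hermitian matrix $A_p$ has
its eigenvalues in $[0,1)$, and it commutes with each of these $A_j$.

\begin{lemma}\label{flat}
Every $\nabla^s$ is flat, its parallel $1$-forms are closed, and
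$\nabla^sE=(1-s)I$.
\end{lemma}

{\bf Proof.} Clearly $d\Omega=0$, and
$\Omega\wedge\Omega=\sum_x\Omega_{\hat x}\wedge\Omega_{\hat x}$. Choose
$k\in x$ and write $\Omega_{\hat x}=A_x\,d\ell_k/\ell_k+\Theta$, where
$\Theta=\sum_{j\in x}A_j\,d\log(\ell_j/\ell_k)$. The ratios $\ell_j/\ell_k$
are functions of a single variable, so $\Theta\wedge\Theta=0$. Since $A_x$
commutes with $\Theta$, we get $\Omega_{\hat x}\wedge\Omega_{\hat x}=0$.

The expression $\Omega(u)v=\sum_ja_j\ell_j(u)\ell_j(v)\nu_j/\ell_j$ is
symmetric in $u,v$. So $\nabla^s$ is torsion-free, and parallel $1$-forms are
closed. Finally, $\Omega(u)E=\Omega(E)u=\sum_jA_ju=u$. \qed

The next lemma is a classical normal form ({\it cf.} [Ta]).

\begin{lemma}\label{model}
Let $p\in V\setminus0$ and $0\le s\le1$. Near $p$ there is a holomorphic
matrix function $G$ with $G(p)=I$ such that $w$ is parallel for $\nabla^s$ if
and only if $G^{-1}w$ is parallel for $d-s\Omega_p$.
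\end{lemma}

{\bf Proof.} Put $u=z-p$ and $R=\sum u_i\,\partial/\partial u_i$. Then
$\Omega(R)=A_p+M$, where $M$ is holomorphic and vanishes at $p$. We solve
$$RG=s(A_p+M)G-sGA_p$$
by a series $G=I+G_1+G_2+\dots$ of homogeneous polynomials in $u$. The
equation reads $(k-s\,{\rm ad}A_p)G_k=s\sum_{i=1}^kM_iG_{k-i}$. The operator
${\rm ad}A_p$ has norm $\kappa<1$, so this determines $G_k$. On a ball where
$\sum_i\sup\|M_i\|\le1-\kappa$, induction gives $\sup\|G_k\|\le\|I\|$. Hence
the series converges inside this ball.

In the new frame the connection is $d-\Omega'$, where
$\Omega'=G^{-1}(s\Omega G-dG)$, and $\Omega'(R)=sA_p$. By flatness the Lie
derivative of $\Omega'$ along $R$ equals
$\iota_R\,d\Omega'=\iota_R(\Omega'\wedge\Omega')=[sA_p,\Omega']$. Expand
$\Omega'=s\Omega_p+\sum_{k\ge1}\Omega'_k$, where $\Omega'_k$ is a rational
form homogeneous of degree $k$. Then $k\Omega'_k=s[A_p,\Omega'_k]$, so
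$\Omega_k'=0$. \qed

In particular, near a point $p$ lying on $H_j$ only, the parallel vector
fields and $1$-forms are
\begin{equation}\label{sections}
G\,\ell_j^{\,sA_j}c\quad(c\in V),\qquad\qquad
\xi\,\ell_j^{-sA_j}G^{-1}\quad(\xi\in V^*).
\end{equation}

\subsection{Holonomy}

Fix $z_0\in V^\circ$ and let $\rho_s:\pi_1(V^\circ,z_0)\to GL(V)$ be the
holonomy of $\nabla^s$. It depends analytically on $s\in\R$. A
{\it meridian} of $H_j$ is a small positive loop around a generic point of
$H_j$, joined to $z_0$ by any path. The group $\pi_1(V^\circ,z_0)$ is
generated by finitely many meridians, and $H_1(V^\circ)$ is free abelian with
one generator $[\gamma_j]$ for each plane. We will use three kinds of loops.

1) For a meridian $\gamma_j$ of $H_j$ and $0\le s\le1$, the matrix
$\rho_s(\gamma_j)$ is conjugate to $e^{2\pi isA_j}$, by (\ref{sections}).

2) The loop $\gamma_0(\theta)=e^{i\theta}z_0$ has class $\sum_j[\gamma_j]$.
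Since $\Omega(E)=I$, we have $\rho_s(\gamma_0)=e^{2\pi is}I$.

3) Let $x$ be a vertex. The rotations $\hat x+u\mapsto\hat x+e^{i\theta}u$
preserve the intersection of $V^\circ$ with a small ball around $\hat x$. An
orbit is therefore central in the fundamental group of this intersection.
Joining it to $z_0$, we get a loop $\gamma_x$ of class
$\sum_{j\in x}[\gamma_j]$ that commutes with some meridian of $H_j$ for each
$j\in x$.

\begin{lemma}\label{irreducible}
For $0<s<1$ the representation $\rho_s$ is irreducible. The only proper
non-zero subspace invariant under $\rho_1$ is the line spanned by $E$.
\end{lemma}

{\bf Proof.} Let $0<s\le1$. Note that $e^{2\pi isa_j}\ne1$ for all $j$.

{\it Invariant lines.} An invariant line is spanned by a multivalued parallel
field $w$. Let $S$ be the set of $j$ whose meridians act on it nontrivially.
In (\ref{sections}) we have $c\in\C\nu_j$ for $j\in S$ and $c\in H_j$ for
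$j\notin S$. Hence $v=w\prod_{j\in S}\ell_j^{-sa_j}$ is single valued and
holomorphic at the generic points of all the planes, and it is tangent to
$H_j$ for $j\notin S$. By Hartogs' theorem $v$ is entire. Since
$\Omega(E)=I$, it is homogeneous, so it is a polynomial of degree
$$m=s\Big(1-\sum_{j\in S}a_j\Big)\le1 .$$
If $m=0$, the constant vector $v$ lies in planes of total weight $2$,
contrary to (\ref{subspace}). If $m=1$, then $s=1$ and $S$ is empty. In this
case $v$ is a linear map preserving all the $H_j$, that is, a multiple
of $E$.

{\it Invariant planes.} An invariant plane $W$ is the kernel of a multivalued
parallel form $\varphi$. Let $S$ be the set of $j$ whose meridians act
nontrivially on $V/W$. As above, $\psi=\varphi\prod_{j\in S}\ell_j^{sa_j}$ is
a non-zero $1$-form whose coefficients are homogeneous polynomials of degree
$$m=s\Big(\sum_{j\in S}a_j-1\Big)\le2 .$$
By (\ref{sections}), $\psi_z(v)=0$ whenever $j\in S$ and $z,v\in H_j$.

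If $m=0$, then $S$ has weight $1$ and so has at least two elements. The
constant covector $\psi$ vanishes on two planes, which is impossible.

If $m=1$, then $S$ has weight at least $2$. By (\ref{subspace}) it contains
three planes that are the coordinate planes of some basis. Any two basis
vectors lie in one of these planes, so the bilinear form $\psi_z(v)$ is zero,
again a contradiction.

If $m=2$, then $S$ contains all indices, so all meridians act trivially on
$W$. Then every line in $W$ is invariant, which was excluded above. \qed

\section{The parallel Hermitian form}

In this section we prove Theorem \ref{unitary}. We identify Hermitian forms
on $V$ with Hermitian matrices.

\begin{proposition}\label{formal}
There is a formal power series $h=I+sh^{(1)}+s^2h^{(2)}+\dots$ with Hermitian
coefficients such that $\rho_s(\gamma)^*h\,\rho_s(\gamma)=h$ for all
$\gamma$.
\end{proposition}

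{\bf Proof.} We treat $s$ as a real formal variable. We have
\begin{equation}\label{first}
\rho_s(\gamma)=I+2\pi is\,A(\gamma)+O(s^2),
\end{equation}
where $A(\gamma)=\frac1{2\pi i}\int_\gamma\Omega$ is Hermitian and
$A(\gamma_j)=A_j$. Thus $\rho_s$ is unitary modulo $s^2$.

Suppose that $r=T\rho_sT^{-1}$, with $T=I+O(s)$, is unitary modulo $s^{k+1}$
for some $k\ge1$. We will find $X$ such that the conjugate of $r$ by $I+s^kX$
is unitary modulo $s^{k+2}$. This is enough: the successive matrices $T$ then
converge as formal series, and $h=T^*T$ for their limit is the required
series.

The representation $r$ also satisfies (\ref{first}). Write
$$r(\gamma)^*r(\gamma)=I+s^{k+1}C(\gamma)+O(s^{k+2}).$$
The matrix $C(\gamma)$ is Hermitian and additive in $\gamma$. So it depends
only on the homology class of $\gamma$, and it is determined by the matrices
$C_j=C(\gamma_j)$.

Conjugation by $I+s^kX$ adds $2\pi is^{k+1}[X,A(\gamma)]+O(s^{k+2})$ to
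$r(\gamma)$. For Hermitian $X$ it therefore replaces $C_j$ by
$C_j+4\pi i[X,A_j]$. Choose a Hermitian $X$ minimizing
$\sum_ja_j^{-1}\|C_j+4\pi i[X,A_j]\|^2$, and keep the notation $r$, $C_j$ for
the result. Minimality means that $\sum_j\tr(C_j[Y,P_j])=0$ for all Hermitian
$Y$, that is, $\sum_j[P_j,C_j]=0$. Also $\sum_jC_j=C(\gamma_0)=0$, because
$r(\gamma_0)=e^{2\pi is}I$ is unitary. This is condition c) of
Proposition \ref{rigid}.

To check a) and b), consider the representation $r'=(r^*)^{-1}$. It satisfies
(\ref{first}), and $r-r'=s^{k+1}C+O(s^{k+2})$. Put $g=r(\gamma_j)$,
$g'=r'(\gamma_j)$ and $q=e^{2\pi isa_j}$. Both $g$ and $g'$ are annihilated
by the polynomial $(t-1)(t-q)$. Subtracting these two relations, we get
$$(g-g')(g-qI)+(g'-I)(g-g')=0 .$$
The coefficient of $s^{k+2}$ gives $C_j(A_j-a_jI)+A_jC_j=0$, which is a).

For $j\in x$ take a meridian $\gamma_j$ commuting with $\gamma_x$, and put
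$f=r(\gamma_x)$, $f'=r'(\gamma_x)$. Subtracting $[f',g']=0$ from $[f,g]=0$,
we get
$$[f-f',\,g-I]+[f'-I,\,g-g']=0 .$$
The coefficient of $s^{k+2}$ gives b). By Proposition \ref{rigid} all $C_j$
vanish, so $r$ is unitary modulo $s^{k+2}$. \qed

{\bf Proof of Theorem \ref{unitary}.} The equations
$\rho_s(\gamma)^*h\,\rho_s(\gamma)=h$, for a finite set of generators
$\gamma$, form a homogeneous real linear system in the nine real entries of
$h$. Its coefficients are analytic in $s\in\R$. By Proposition \ref{formal}
all its $9\times9$ minors have zero Taylor series at $s=0$, so they vanish
identically. Cramer's rule now gives a solution $h_s$ that is analytic in $s$
and not identically zero. After dividing it by a real polynomial, we may
assume that $h_s\ne0$ for all $s\in[0,1]$.

Differentiating the equations at $s=0$ gives $[h_0,A_j]=0$. So $h_0$
preserves all the $H_j$ and is scalar, and we may take $h_0=I$. The kernel of
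$h_s$ is a proper invariant subspace. By Lemma \ref{irreducible} it is zero
for $0<s<1$. By continuity $h_s$ is positive definite for $0\le s<1$, and
$h_1\ge0$. If $h_1$ were definite, the $h_1$-orthogonal complement of $E$
would be an invariant plane, contrary to Lemma \ref{irreducible}. So the
kernel of $h_1$ is non-zero, and by the same lemma it is spanned by $E$.
Parallel transport extends each $h_s$ to $V^\circ$. \qed

\section{Theorem of existence}

In this section we finish the proof of Theorem \ref{main}. From now on $s=1$,
so $E$ is parallel. Put $X^\circ=\CP^2\setminus\bigcup_jL_j$.

The form given by Theorem \ref{unitary} is locally
$|\varphi_1|^2+|\varphi_2|^2$, where $\varphi_1,\varphi_2$ are independent
parallel $1$-forms vanishing on $E$. These forms are closed, so they are the
differentials of holomorphic functions constant along $E$. Hence the
Hermitian form descends to a flat K\"ahler metric $g$ on $X^\circ$. The
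parallel holomorphic $1$-forms of $g$ are the parallel forms of $\nabla^1$
that vanish on $E$. It remains to study $g$ near the lines.

\subsection{The Euler field}

Let $x\in\CP^2$ and let $p$ be a unit vector over $x$. We use the plane
$\{p+u: u\perp p\}$ as an affine chart centred at $x$.

\begin{lemma}\label{euler}
Near $x$ there is a holomorphic vector field $Z=(I-A_p)^{-1}u+O(|u|^2)$,
tangent to the lines $L_j$ through $x$, such that $d(\varphi(Z))=\varphi$ for
every local parallel holomorphic $1$-form $\varphi$ of $g$.
\end{lemma}

{\bf Proof.} Take $G$ from Lemma \ref{model}, and for small $u\in V$ put
$$\widetilde Z(p+u)=G(p+u)\int_0^1t^{-A_p}\,G(p+tu)^{-1}u\,dt .$$
The eigenvalues of $A_p$ are less than $1$. So the integral converges,
$\widetilde Z$ is holomorphic, and its linear part is $(I-A_p)^{-1}u$.

Let $\varphi$ be a local parallel form of $\nabla^1$ near $p$, continued
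along the segments to $p$. By Lemma \ref{model},
$$\varphi_{p+tu}=\varphi_{p+u}\,G(p+u)\,t^{-A_p}\,G(p+tu)^{-1}.$$
Therefore $\varphi(\widetilde Z)=\int_0^1\varphi_{p+tu}(u)\,dt$. Let $m_t$ be
the homothety $p+u\mapsto p+tu$. Since $\varphi$ is closed, the differential
of $\int_\varepsilon^1\varphi_{p+tu}(u)\,dt$ is
$\varphi-m_\varepsilon^*\varphi$. By the displayed formula
$m_\varepsilon^*\varphi\to0$ locally uniformly as $\varepsilon\to0$. Hence
$d(\varphi(\widetilde Z))=\varphi$.

In other words $\nabla^1\widetilde Z=I$. So
$\Omega\widetilde Z=d\widetilde Z-I$ has no poles, which means that
$\widetilde Z$ is tangent to the planes $H_j$ through $p$. Restrict
$\widetilde Z$ to the chart, and let $Z$ be its projection along $E$ to the
tangent plane of the chart. The linear part does not change, because $A_p$
preserves $p^\perp$. The other two properties are kept, because $E$ is
tangent to the $H_j$ and $\varphi(E)=0$. \qed

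\subsection{The metric near the lines}

\begin{lemma}\label{product}
Near a point $x\in L_j$ that is not a vertex there are holomorphic
coordinates $w_1,w_2$ in which $L_j=\{w_1=0\}$ and
$g=|d(w_1^{\beta_j})|^2+|dw_2|^2$.
\end{lemma}

{\bf Proof.} We drop the index $j$. Let $\xi\ne0$ be a covector vanishing on
$p$ and $\nu$. By (\ref{sections}) the forms
$$\varphi_1=\ell^{-a}\,(\ell\circ G^{-1}),\qquad \varphi_2=\xi\circ G^{-1}$$
are parallel, so the $\varphi_i(E)$ are constants. The first constant is
zero, because a meridian multiplies it by $e^{-2\pi ia}\ne1$. The second
equals $\xi(p)=0$. Thus $\varphi_1,\varphi_2$ are parallel forms of $g$. They
are orthogonal, being eigenvectors of a unitary holonomy operator with
different eigenvalues. So $g=c_1|\varphi_1|^2+c_2|\varphi_2|^2$ with
constants $c_1,c_2>0$.

The function $w_2=\varphi_2(Z)$ is holomorphic, and $dw_2=\varphi_2$ equals
$\xi$ at $x$. Further, $\varphi_1(Z)=\ell^{-a}F$ with $F$ holomorphic, and
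the equation $d(\varphi_1(Z))=\varphi_1$ reads
$$dF-aF\,\frac{d\ell}{\ell}=\ell\circ G^{-1}.$$
Hence $F=\ell F_1$, where $F_1$ is holomorphic and $\beta F_1(x)=1$. Put
$w_1=\ell F_1^{1/\beta}$. Then $w_1,w_2$ are coordinates and
$\varphi_1=d(w_1^\beta)$. Rescaling the coordinates removes $c_1$ and
$c_2$. \qed

So the length metric of $g$ extends to the complement of the vertices in
$\CP^2$ and induces the usual topology there. Along $L_j$ it is locally the
product of $\C$ and the $2$-cone of angle $2\pi\beta_j$.

\begin{lemma}\label{cone}
The length metric extends to every vertex $x$ and induces the usual topology
near $x$. A small ball around $x$ is isometric to a ball around the tip of a
Euclidean cone, and its boundary is homeomorphic to $S^3$.
\end{lemma}

{\bf Proof.} Let $\Phi_t$, $t\in\R$, be the flow of $\dot u=Z(u)$. It
preserves the lines through $x$. Since $(I-A_p)^{-1}\ge I$, we have
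$\frac{d}{dt}|u|^2\ge|u|^2$ in a small closed coordinate ball $B$. So every
orbit in $B\setminus x$ tends to $x$ as $t\to-\infty$ and meets $\partial B$
exactly once.

Off the lines write locally $g=|\varphi_1|^2+|\varphi_2|^2$ with parallel
$\varphi_i$, and put $f_i=\varphi_i(Z)$. By Lemma \ref{euler},
$f=(f_1,f_2)$ is a local isometry to $\C^2$ that takes $Z$ to the radial
field. Hence the function $r=|Z|_g=|f|$ satisfies $r\circ\Phi_t=e^tr$.

This function extends to a continuous positive function on $B\setminus x$.
Indeed, in the coordinates of Lemma \ref{product} we have
$Z=w_1Z_1\,\partial/\partial w_1+Z_2\,\partial/\partial w_2$ with $Z_1,Z_2$
holomorphic, so $r^2=\beta_j^2|w_1|^{2\beta_j}|Z_1|^2+|Z_2|^2$. On the line,
$Z_2\ne0$ because $Z\ne0$.

Take $0<\varepsilon<\min_{\partial B}r$. The set $\Sigma=\{r=\varepsilon\}$
meets each orbit once, and so is homeomorphic to $\partial B=S^3$. The flow
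identifies $\{0<r\le\varepsilon\}$ with $(0,\varepsilon]\times\Sigma$. Polar
coordinates in $\C^2$ show that, off the lines,
$$g=dr^2+r^2g_\Sigma,\qquad g_\Sigma=\varepsilon^{-2}g|_\Sigma .$$
So the completion has exactly one point at $r=0$, and $r$ is the distance to
this point. We identify it with $x$. The sets $\{r<\varepsilon'\}\cup\{x\}$
form a base of neighbourhoods of $x$ in $\CP^2$, so the two topologies agree.
By the formula for $g$, the ball of radius $\varepsilon/2$ around $x$ is a
ball in the Euclidean cone over the completion of the connected Riemannian
manifold $(\Sigma\cap X^\circ,g_\Sigma)$. \qed

\subsection{Proof of Theorem \ref{main}}

To produce a triangulation we use two general results.

\medskip

{\bf Theorem A} (Lebedeva--Petrunin [LP, Theorem 1.1]). {\it Suppose that
every point of a compact length space has a neighbourhood admitting an open
isometric embedding into a Euclidean cone that sends the point to the tip.
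Then the space has a finite triangulation in which every simplex is isometric
to a Euclidean simplex.}

\medskip

{\bf Theorem B} (Moise [Mo]). {\it A simplicial complex homeomorphic to $S^3$
is piecewise linearly homeomorphic to the boundary of a $4$-simplex.}

\medskip

Inequality (\ref{ineq}) was proved in Proposition \ref{frame}. In the case of
equality, Lemmas \ref{product} and \ref{cone} extend $g$ to a length metric
on $\CP^2$ that induces the usual topology and satisfies the hypothesis of
Theorem A. Take the triangulation given by this theorem. The link of each of
its $0$-simplices is homeomorphic to a small metric sphere, and hence to
$S^3$. By Theorem B the triangulated space is a piecewise linear manifold, so
the metric is polyhedral.

On $X^\circ$ the metric is flat and K\"ahler, so its holonomy is unitary. By
Lemma \ref{product} its singular locus is $\bigcup_jL_j$, and the conical
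angle at $L_j$ is $2\pi\beta_j<2\pi$. Thus it is the required $PK$
metric. \qed

\section{Further results and questions}

The proof gives more than existence. The Levi-Civita connection of the metric
is the connection induced by $\nabla^1$ on $TV^\circ/\C E$. So it is given by
an explicit formula once the finite dimensional minimization of
Lemma \ref{balanced} has been carried out.

It is asked in [CHL] whether every Dunkl system with real exponents has a
non-zero parallel Hermitian form. On $\C^2$ the answer is negative [BP1]. On
$\C^3$ it is positive for essential irreducible arrangements with positive
weights. Indeed, by [BP4] such a system is one of our connections $\nabla^s$,
and the linear system in the proof of Theorem \ref{unitary} has rank less
than $9$ for every real $s$.

We have treated only $\CP^2$. It would be interesting to know whether an
analogue of Proposition \ref{rigid} can remove the Kobayashi--Hitchin
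correspondence from the theorem of [BP3] on $\CP^d$ as well.

\end{document}
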